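\documentclass[10pt,final,twocolumn,journal]{IEEEtran}

\usepackage{amssymb,amsmath}
\usepackage{cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{example}[lemma]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A Short Proof of the LFSR Construction of Ordered Orthogonal Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Castoldi, Moura,
Panario and Stevens that certain $(q+1)t$ columns of the subinterval array of
a maximum period linear feedback shift register (LFSR) sequence over $\F_q$
form an ordered orthogonal array of strength $t$. A single induction shows
that a sequence vanishing on a left-justified set of $t$ columns has $t$
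consecutive zeroes at an explicit position. The induction rests on the fact
that a geometric progression with two different ratios is zero. It needs no
trace representation, auxiliary polynomial, root counting or partial
fractions. The same argument proves the known extension to non-primitive
polynomials, and a theorem of Hofer and Niederreiter on Vandermonde nets.
\end{abstract}

\section{Introduction}

\IEEEPARstart{O}{rdered} orthogonal arrays (OOAs) arose in the work of
Lawrence \cite{Lawrence} and of Mullen and Schmid \cite{Mullen} as the
combinatorial counterpart of $(t,m,s)$-nets. We only need arrays of index one.

Write $[m]=\{1,\ldots,m\}$, and consider a $q^t\times ms$ array over the
finite field $\F_q$ whose columns carry the labels $(i,j)\in[m]\times[s]$.
The columns $(i,1),\ldots,(i,s)$ make up its $i$th {\em block}. A set of
columns is {\em left-justified} if it meets each block in an initial segment,
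possibly empty. A set of $t$ columns is {\em covered} if the rows, restricted
to these columns, list every element of $\F_q^t$ once. The array is an
$OOA(t,m,s,q)$ if all left-justified sets of $t$ columns are covered.

The codes of Rosenbloom and Tsfasman \cite{Rosenbloom} and Skriganov
\cite{Skriganov} provide an $OOA(t,q+1,t,q)$. Castoldi, Moura, Panario and
Stevens \cite{Castoldi} showed that an array with these parameters can also be
read off from any LFSR sequence with a primitive characteristic polynomial of
degree $t\geq3$. They attach a polynomial to each run of zeroes and count its
roots with multiplicity. Panario, Saaltink, Stevens and Wevrick \cite{PSSW}
shortened that argument and removed the primitivity assumption. The shortest
route that we know through earlier work uses the Vandermonde nets of Hofer and
Niederreiter \cite{HN}. Once the columns are identified with elements of
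$\F_{q^t}$, their partial fraction argument gives the linear independence that
is required.

In this paper we prove the theorem using only the terms of the sequence. All
but one of the blocks of the array are obtained by moving along the sequence
in steps of a fixed size $k_\beta$, with one size for each $\beta\in\F_q$. The
proofs in \cite{Castoldi,PSSW} follow each step size separately, and use the
polynomial to combine the results. Our idea is to take the steps of all the
blocks one after another. At the position so reached, the zeroes from the
different blocks appear side by side.

Section~\ref{sec:prelim} proves the standard facts about LFSRs that we use.
The new ingredient is Lemma~\ref{lem:main} in Section~\ref{sec:zeroes}, and
the main theorem of \cite{Castoldi} is deduced as Theorem~\ref{thm:main} in
Section~\ref{sec:ooa}. The proof is complete at that point. In
Section~\ref{sec:compare}, we compare it with the earlier proofs and record
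what it takes from them. In Section~\ref{sec:other}, we apply it to the arrays
of \cite{PSSW} and the nets of \cite{HN}.

\section{Preliminaries on LFSR Sequences}\label{sec:prelim}

Let $f(x)=c_0+\cdots+c_{t-1}x^{t-1}+x^t\in\F_q[x]$, with $t\geq2$, be
{\em primitive}, that is, the minimal polynomial of a generator $\alpha$ of
$\F_{q^t}^\times$. The {\em LFSR sequences} of $f$ are the sequences $u$ over
$\F_q$ satisfying
\[
c_0u_i+\cdots+c_{t-1}u_{i+t-1}+u_{i+t}=0\quad\mbox{for all } i.
\]
They form a vector space $G(f)$. Since $c_0\neq0$, the recurrence runs
backwards as well as forwards, and we index the sequences by $\Z$. In terms of
the shift $(Eu)_i=u_{i+1}$, the recurrence is $f(E)u=0$.

Put $k=\frac{q^t-1}{q-1}$. For each $\beta\in\F_q$, fix an integer $k_\beta$
with $\alpha^{k_\beta}(\alpha-\beta)=1$. We allow $\beta=0$ and take $k_0=-1$.

\begin{proposition}\label{prop:basic}
Every $u\in G(f)$ has the following properties.
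\begin{enumerate}
\item[(1)] If $u$ has $t$ consecutive zeroes, then $u=0$.
\item[(2)] $u_{i+1}-\beta u_i=u_{i-k_\beta}$ for all $i\in\Z$ and
$\beta\in\F_q$.
\item[(3)] Whether $u_i=0$ depends only on $i$ modulo $k$.
\item[(4)] If $u\neq0$, then $u,Eu,\ldots,E^{q^t-2}u$ are distinct.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
For (1), run the recurrence in both directions. Any $g\in\F_q[x,x^{-1}]$ with
$g(\alpha)=0$ is a multiple of $f$, so $g(E)u=0$. For (2), take
$g=x-\beta-x^{-k_\beta}$. For (3), take $g=x^k-\alpha^k$, where
$\alpha^k\in\F_q^\times$ because $(\alpha^k)^{q-1}=1$. For (4), if $E^ru=u$
with $0<r<q^t-1$, then the coprime polynomials $f$ and $x^r-1$ both annihilate
$u$, so $u=0$.
\end{IEEEproof}

\section{A Property of the Zeroes of LFSR Sequences}\label{sec:zeroes}

In this section, we show that zeroes spaced by the steps $k_\beta$ force
equally many consecutive zeroes.

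\begin{lemma}\label{lem:main}
Let $u\in G(f)$ and $n\in\Z$, and let $l$ and $d_\beta$, for $\beta\in\F_q$,
be nonnegative integers. Suppose that $u$ vanishes at the positions
\begin{equation}\label{eq:positions}
\begin{array}{ll}
n+i, & 0\leq i<l,\\
n+jk_\beta, & \beta\in\F_q,\ 1\leq j\leq d_\beta.
\end{array}
\end{equation}
Put $D=\sum_\beta d_\beta$ and $p=n+\sum_\beta d_\beta k_\beta$. Then
$u_{p+i}=0$ for $0\leq i<l+D$.
\end{lemma}

\begin{IEEEproof}
We use induction on $D$. For $D=0$ the conclusion is the hypothesis. Let
$D\geq1$, and take any $\beta$ with $d_\beta>0$. The induction hypothesis,
with $d_\beta$ lowered by one, gives $l+D-1$ consecutive zeroes starting at
$p-k_\beta$. By Proposition~\ref{prop:basic}, item (2), this says that
\begin{equation}\label{eq:geometric}
u_{p+i+1}=\beta u_{p+i}\qquad\mbox{for }0\leq i<l+D-1.
\end{equation}
It therefore suffices to show that $u_p=0$.

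If $\beta$ is the only element with $d_\beta>0$, then $p=n+d_\beta k_\beta$ is
one of the positions in (\ref{eq:positions}). Otherwise $d_\gamma>0$ for some
$\gamma\neq\beta$. Then $D\geq2$, and Eq.~(\ref{eq:geometric}) holds for
$\gamma$ as well. Hence $\beta u_p=u_{p+1}=\gamma u_p$, and so $u_p=0$.
\end{IEEEproof}

\begin{example}
For $f(x)=1+x+x^4$ over $\F_2$ we have $k_0=-1$ and $k_1=11$. Take the sequence
of period $15$ with
\[
u_0u_1\cdots u_{14}=0\,\underline{0}\,0\,1\,0\,\underline{0}\,1\,1\,
\underline{0}\,1\,0\,1\,1\,1\,1,
\]
and let $n=9$, $l=0$, $d_0=1$ and $d_1=2$. Modulo $15$, the positions in
(\ref{eq:positions}) are $8$, $5$ and $1$, which hold the underlined zeroes,
and $p=0$. The two zeroes starting at $p-k_0=1$ show that $u_0,u_1,u_2$ is a
geometric progression with ratio $0$. The two zeroes starting at $p-k_1=4$
show that it also has ratio $1$. Accordingly, $u_0=u_1=u_2=0$.
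\end{example}

\section{Ordered Orthogonal Arrays from Primitive Polynomials}\label{sec:ooa}

Fix a nonzero sequence $S\in G(f)$. The {\em subinterval array} $M$ is the
$q^t\times k$ array having the row $(u_0,\ldots,u_{k-1})$ for each $u$ in the
list
\begin{equation}\label{eq:rows}
S,\ ES,\ \ldots,\ E^{q^t-2}S,\ 0.
\end{equation}
Its columns are numbered $0,\ldots,k-1$, and column numbers are read modulo
$k$. The next theorem is stated in \cite{Castoldi} for $t\geq3$. The proof
below also covers $t=2$.

\begin{theorem}\cite[Theorem 16]{Castoldi}\label{thm:main}
Let $f$ be primitive of degree $t\geq2$ over $\F_q$. Form an array $A$ from
the following $q+1$ blocks of columns of $M$, each in the order shown:
\begin{enumerate}
\item[(1)] $t-1,\ t-2,\ \ldots,\ 0$;
\item[(2)] $t,\ t+1,\ \ldots,\ 2t-1$;
\item[(3)] $t+k_\beta,\ t+2k_\beta,\ \ldots,\ t+tk_\beta$, with one block for
each $\beta\in\F_q^\times$.
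\end{enumerate}
Then $A$ is an $OOA(t,q+1,t,q)$.
\end{theorem}

\begin{IEEEproof}
Since $k_0=-1$, the first block has the form in item (3) with $\beta=0$. A
left-justified set $L$ of $t$ columns is thus given by the positions in
(\ref{eq:positions}), with $n=t$ and $l+\sum_\beta d_\beta=t$.

Suppose that the rows of two sequences $u'$ and $u''$ from (\ref{eq:rows})
agree on $L$. Then $u=u'-u''\in G(f)$ vanishes at these positions, as reducing
them modulo $k$ makes no difference by Proposition~\ref{prop:basic}, item (3).
By Lemma~\ref{lem:main}, $u$ has $t$ consecutive zeroes, so $u'=u''$. The
sequences in (\ref{eq:rows}) are distinct by Proposition~\ref{prop:basic},
item (4). Hence the $q^t$ rows have distinct restrictions to $L$, and $L$ is
covered.
\end{IEEEproof}

\section{A Comparative Analysis of the Proofs}\label{sec:compare}

The proof in \cite{Castoldi} attaches a polynomial $P$ of degree $t-l-1$,
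defined by a double sum, to each maximal run of $l$ zeroes. It shows that a
step of $k_\beta$ lengthens the run exactly when $P(\beta)=0$, and that $P$ is
then $x-\beta$ times the polynomial of the longer run
\cite[Lemma 9 and Theorem 10]{Castoldi}. The roots of $P$ are counted in the
course of an analysis of four cases, according to how $L$ meets the first two
blocks. The proof in \cite[Lemmas 1--7 and Theorem 8]{PSSW} has the same plan,
with shorter computations and three cases. Lemma~\ref{lem:main} replaces the
polynomial, both results about it, the root count and these cases. It does not
ask for the zeroes to form a maximal run, so $l=0$ needs no separate
treatment.

The route through \cite{HN} has three stages. First, the trace representation
of $S$ identifies the columns of $A$, up to factors in $\F_q^\times$ and the
common factor $\alpha^t$, with the elements $\alpha^{j-1}$ and
$(\alpha-\beta)^{-j}$. Second, a set of $t$ columns is covered exactly when
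its elements are linearly independent over $\F_q$
\cite[Theorem 2]{Raaphorst}. Third, one proves independence as in
\cite[Theorem 4]{HN}. There, denominators are cleared in a linear relation,
and a degree bound lifts the result to an identity in $\F_q[x]$. The identity
is reduced modulo each $(x-\beta)^{d_\beta}$, and coprimality and a second
degree bound show that the coefficients vanish. A version with valuations
appears in \cite[Section 2]{HN2}. Our proof needs neither the passage to field
elements nor this argument on rational functions. The only interaction between
two step sizes is the equation $\beta u_p=\gamma u_p$.

Several ingredients of our proof come from these papers. Item (2) of
Proposition~\ref{prop:basic} is \cite[Proposition 4]{Castoldi}, and item (3) is
in \cite[Corollary 1]{Raaphorst}. The observation that consecutive zeroes give
a geometric progression one step later is \cite[Proposition 7]{Castoldi}.
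Using the shift in place of the trace, and viewing the first block as the case
$\beta=0$, are both due to \cite{PSSW}. Comparing two ratios is a form, for
sequences, of the classical resolvent identity. What we have not found in
earlier work is the use of the position $n+\sum_\beta d_\beta k_\beta$,
together with an induction over all the $d_\beta$ at once.

\section{Other Ordered Orthogonal Arrays and Nets}\label{sec:other}

In this section, we show that the simpler argument retains the generality of
\cite{PSSW} and \cite[Theorem 4]{HN}. Let $f\in\F_q[x]$ now be any monic
polynomial of degree $t\geq2$ with $f(0)\neq0$. The space $G(f)$ has $q^t$
elements, each determined by any $t$ consecutive terms. Let
$\Gamma=\{\beta\in\F_q:f(\beta)\neq0\}$. For $\beta\in\Gamma$, the polynomial
$x-\beta$ is invertible modulo $f$. So $E-\beta$ has an inverse $R_\beta$ on
$G(f)$ that is a polynomial in $E$, and these inverses commute. When $f$ is
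primitive, $R_\beta=E^{k_\beta}$.

\begin{theorem}\cite[Theorem 8]{PSSW}\label{thm:general}
Consider the array with one row for each $u\in G(f)$, made of the block
$(u_0,\ldots,u_{t-1})$ and, for each $\beta\in\Gamma$, the block
$((R_\beta u)_0,\ldots,(R_\beta^tu)_0)$. This array is an
$OOA(t,|\Gamma|+1,t,q)$.
\end{theorem}

\begin{IEEEproof}
Suppose that the first block of the row of $u$ begins with $l$ zeroes, and
that the block of each $\beta\in\Gamma$ begins with $d_\beta$ zeroes. Put
$D=\sum_\beta d_\beta$ and $w=\prod_\beta R_\beta^{d_\beta}u$. We show by
induction on $D$ that $w_i=0$ for $0\leq i<l+D$. This is clear for $D=0$.

For each $\beta$ with $d_\beta>0$, lowering $d_\beta$ by one replaces $w$ by
$(E-\beta)w$. Thus $w_{i+1}=\beta w_i$ for $0\leq i<l+D-1$. If there is only
one such $\beta$, then $w_0=(R_\beta^{d_\beta}u)_0=0$. If there is another one,
$\gamma$, then $\beta w_0=w_1=\gamma w_0$, and again $w_0=0$. This completes
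the induction.

When $l+D=t$ we get $w=0$, and hence $u=0$. By linearity, the $q^t$ rows are
distinct on every left-justified set of $t$ columns.
\end{IEEEproof}

The next statement says that the explicit Vandermonde nets of \cite{HN} are
digital $(0,t,q+1)$-nets.

\begin{corollary}\cite[Theorem 4]{HN}
Let $\theta$ have degree $t\geq2$ over $\F_q$, and let $l$ and $d_\beta$, for
$\beta\in\F_q$, be nonnegative integers with sum $t$. Then the $t$ elements
$\theta^i$, for $0\leq i<l$, and $(\theta-\beta)^{-j}$, for $\beta\in\F_q$ and
$1\leq j\leq d_\beta$, form a basis of $\F_{q^t}$ over $\F_q$.
\end{corollary}

\begin{IEEEproof}
Let $f$ be the minimal polynomial of $\theta$, so that $\Gamma=\F_q$. Suppose
that a linear map $\varphi\colon\F_{q^t}\to\F_q$ vanishes on the given
elements. The sequence $u_i=\varphi(\theta^i)$ lies in $G(f)$, and
$(R_\beta^ju)_0=\varphi((\theta-\beta)^{-j})$. Its row agrees with the zero row
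on a left-justified set of $t$ columns, so $u=0$ by
Theorem~\ref{thm:general}. Hence $\varphi=0$, and the $t$ elements span
$\F_{q^t}$.
\end{IEEEproof}

\end{document}
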